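\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\dr}{\mathfrak d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cir}{\mathrm{circ}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\introheading}[1]{\par\medskip\noindent\textbf{#1.}\par\smallskip}

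\title[The circular law for band matrices with arbitrary entries]
{The circular law for non-Hermitian random band matrices:
every entry law and every growing bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the circular law for periodic non-Hermitian random band matrices
whenever the bandwidth $W$ tends to infinity, assuming of the entry law only
mean zero and variance one. The result covers the flat scalar band, the
periodic full-block band, and every doubly stochastic profile of range $O(W)$
with variances $O(1/W)$, a nondegenerate core and asymptotically zero drift.
For discrete entries, earlier results needed $W\gg\log N$ in the full-block
model and $W\ge N^\gamma$ with $\gamma>0.92$ in the scalar model. The drift
condition cannot be removed: it is necessary if the entries vanish with
positive probability and $W\ll\sqrt{\log N}$. The proof glues short pieces of
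the band dyadically, after averaging over the spectral parameter. At very long
scales the gluing estimate is proved far outside the spectrum and then
transferred into it.
\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_N$,
write $\mu_M=N^{-1}\sum_j\delta_{\lambda_j}$ for the empirical spectral
distribution. If the entries are iid, centered and of variance $1/N$, then
$\mu_M$ tends to the uniform measure $\mu_\cir$ on the unit disk. Tao and Vu
\cite{TV10} proved this circular law with no further hypothesis on the entries;
its history is surveyed in \cite{BC12}.

A random band matrix $X_N$ has only about $W=W_N$ nonzero entries in each row,
all near the diagonal. The universality conjecture for such matrices, as stated
in \cite{Han25a,Han26}, is that
\begin{equation}\label{eq:conj}
 W_N\to\infty\qquad\Longrightarrow\qquad\mu_{X_N}\Longrightarrow\mu_\cir .
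\end{equation}
We prove \eqref{eq:conj} under the same hypothesis on the entries as in the
dense case. We also show that one restriction on the variances is unavoidable.

\introheading{The two basic geometries}
Let $\xi_{ij}$ be independent copies of a centered variance-one atom $\xi$. The
\emph{flat scalar band} has entries $\xi_{ij}/\sqrt{2W+1}$ when $i$ and $j$ are
at cyclic distance at most $W$, and zeros elsewhere. The \emph{full-block band}
has size $N=mW$ with $m\ge4$. It is cyclically block tridiagonal, and its nonzero
$W\times W$ blocks have entries $\xi_{ij}/\sqrt{3W}$.

\introheading{The obstruction for discrete entries}
The difficulty in proving \eqref{eq:conj} is a lower bound for
$\log|\det(X_N-zI)|$. If $\xi$ has a bounded density, the loss caused by any one
row is integrable. If $\xi$ is discrete, a local configuration can make a
determinant vanish exactly, with a probability that depends on $W$ but not on
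$N$. When $W$ grows slowly such configurations occur all along the band, so they
cannot be excluded by a union bound.

\introheading{Previous bandwidth regimes}
The first results at sublinear bandwidth, \cite{JJLO21} and \cite{Tik23}, required $W$
to be a power of $N$ close to one. Han reached $W\to\infty$ for entries with
bounded density, first for an open chain \cite{Han25b} and then for periodic
bands with $2+\alpha$ moments \cite{Han26}. Han and Song \cite{HS26} extended
this to all doubly stochastic profiles with vanishing maximal variance, assuming
two moments and a Dini condition on the concentration function of $\xi$. That
condition excludes every law with a point mass. They also constructed a doubly
stochastic profile for which a three-point law violates the circular law.

For discrete entries much less was known. For real subgaussian atoms,
\cite{Han26} treats the full-block band when $W/\log N\to\infty$, and
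\cite{Han25a} treats scalar bands with a flat core when $W\ge N^\gamma$, for
explicit exponents $\gamma>0.92$. Bernoulli scalar bands of arbitrary growing
width, and full-block bands of sublogarithmic width, are posed as open problems
in \cite{Han26}.

\introheading{Main results}
\begin{enumerate}
\item Theorem~\ref{thm:main} proves \eqref{eq:conj} for every real or complex
centered variance-one atom and every band profile with asymptotically zero
drift. In particular it settles both open problems.
\item Theorem~\ref{thm:drift} shows that the drift condition is necessary when
$\Pp\{\xi=0\}>0$ and $W\ll\sqrt{\log N}$. So \eqref{eq:conj} is false for general
comparable weights, although it holds for them when $\xi$ has a bounded density.
\end{enumerate}

\introheading{Idea of the proof}
We take the spectral parameter $z$ to be random. A principal minor of $X_N-zI$
of order $L$ is then, up to sign, a monic polynomial evaluated at a random point,
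and its logarithm is $O(L)$ in $L^2$ for every entry law. We cut the ring dyadically
and estimate the loss in gluing two halves of total length $L$. A gluing that
fails with probability $p$ costs only $O(L\sqrt p)$.

Each gluing inserts a few complete random squares, shifted by Schur complements
over which we have no control. A Fourier comparison removes the shift and gives
$p\le Ce^{-c\sqrt W}$. This can be summed over all dyadic scales
$L\le\exp(W^4)$.

At larger scales $p$ must decay with $L$, and this is the main new step. The
determinants before and after gluing are linear forms in finitely many boundary
data, with coefficients polynomial in $z$. For very large $|z|$ we compare these
forms, uniformly in the boundary data, by a regeneration argument. We then show
that such a uniform comparison passes from large $|z|$ to a random point of a
disk (Lemma~\ref{lem:transfer}).

Several ingredients come from earlier work. Calibrating on a short system and
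lifting to a long one, with reserved rows and with minors as boundary data, is
the strategy of \cite{Han25b,Han26}. Fresh squares inside a tree of separators
are used in \cite{Han25a}. The use of $\per(S+|z|^2I)$, with Gurvits' lower bound
and a Gaussian upper bound, follows \cite{HS26}. The Fourier comparison is a
version of the row-swapping method of \cite{Hal77,KKS95,BVW10}.
Lemma~\ref{lem:transfer} rests on an archimedean form of the fact that a tropical
linear space is determined by its Pl\"ucker valuations \cite{Spe08}.

\introheading{Organization}
Section~\ref{sec:model} states the results. Sections~\ref{sec:input}
and~\ref{sec:square} collect the second-moment and small-ball inputs.
Section~\ref{sec:calibration} treats short pieces, Section~\ref{sec:long} proves
the long-scale gluing estimate, and Section~\ref{sec:global} combines them.
Section~\ref{sec:drift} treats bands with drift.

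\section{Models and main results}\label{sec:model}

\subsection{Band profiles and their drift}
Indices belong to $\T_N=\mathbb Z/N\mathbb Z$, with cyclic distance $|i-j|_N$.
Let $d(i,j)\in(-N/2,N/2)$ represent $j-i$, with $d(i,j)=0$ if $|i-j|_N=N/2$.
Fix a complex random variable $\xi$ with
\begin{equation}\label{eq:atom}
 \E\xi=0,\qquad\E|\xi|^2=1,
\end{equation}
and let $X=X_N=(\sqrt{s_{ij}}\,\xi_{ij})$, where the $\xi_{ij}$ are independent
copies of $\xi$.

\begin{assumption}[Band profile]\label{ass:band}
The matrix $S=(s_{ij})$ is doubly stochastic. There are a constant $\Lambda\ge1$
and integers $W=W_N\le N$ with $W\to\infty$ such that
\[
 \frac1{\Lambda W}\1_{\{|i-j|_N\le W\}}\le s_{ij}
 \le\frac\Lambda W\1_{\{|i-j|_N\le\Lambda W\}} .
\]
\end{assumption}

Translation invariance is not assumed. Outside the \emph{core} $|i-j|_N\le W$,
the variances may be zero or arbitrarily small. The \emph{drift} of the profile is
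\[
 \dr_N:=\frac1{NW}\sum_{i,j}s_{ij}\,d(i,j).
\]
It vanishes when $S$ is symmetric. Put
\[
 u_N(z):=\frac1N\log|\det(X_N-zI)|,\qquad
 U_\cir(z):=\begin{cases}\frac12(|z|^2-1),&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}
\]

\subsection{Results}

\begin{theorem}[Circular law for every entry law]\label{thm:main}
Suppose \eqref{eq:atom} and Assumption~\ref{ass:band} hold, and $\dr_N\to0$. Then
$\mu_{X_N}\Longrightarrow\mu_\cir$ in probability. More precisely, for every
$R_0\ge1$,
\begin{equation}\label{eq:L1}
 \E\int_{|z|\le R_0}|u_N(z)-U_\cir(z)|\,d^2z\longrightarrow0 .
\end{equation}
\end{theorem}

Both basic geometries have symmetric profiles and satisfy
Assumption~\ref{ass:band} with $\Lambda=3$.

\begin{corollary}
For every atom satisfying \eqref{eq:atom}, the flat scalar band and the
full-block band obey the circular law whenever $W\to\infty$.
\end{corollary}

\begin{theorem}[Necessity of the drift condition]\label{thm:drift}
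Suppose \eqref{eq:atom} and Assumption~\ref{ass:band} hold, $\Pp\{\xi=0\}>0$, and
$W^2/\log N\to0$. Then $\mu_{X_N}\Longrightarrow\mu_\cir$ in probability if and
only if $\dr_N\to0$.
\end{theorem}

For example, the weights $s_{i,i+s}=(1+\1_{\{s>0\}})/(3W+1)$, $|s|\le W$, have
$\dr_N\to1/6$, and they belong to the class treated in \cite{Han26} under a
density assumption.

\begin{remark}[Scope]
One cannot replace \eqref{eq:L1} by convergence at every $z$. If
$\Pp\{\xi=0\}>0$ and $W=o(\log N)$, then $X_N$ has a zero row with high
probability, so $u_N(0)=-\infty$. We do not treat profiles of infinite range or
bands in higher dimensions, and we do not locate the exact bandwidth threshold
for discrete bands with nonzero drift.
\end{remark}

\subsection{Notation}
Fix $R_0\ge1$ and let $\nu$ be the uniform probability measure on
$\{|z|\le R_0\}$. The symbols $\bP,\bE$ refer to the pair $(X,z)$, where $z\sim\nu$ is
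independent of $X$. We write $A=X-zI$, denote by $A_{I,J}$ the submatrix with rows
$I$ and columns $J$, and put $A_V=A_{V,V}$. Set
\[
 F(\Omega):=\bE\log|\det A_\Omega|,\qquad
 \bar u:=\int U_\cir\,d\nu,\qquad
 \cL_\eta(M):=\tfrac12\log\det(M^*M+\eta^2I).
\]
Constants $C,c>0$ depend only on $\xi,\Lambda,R_0$, and $N$ is large.

Let $\rho=\lceil\Lambda W\rceil$ and $w=\lfloor W/4\rfloor$. Partition $\T_N$ into
arcs, called \emph{blocks}, of lengths between $w$ and $2w$. Sites in equal or
adjacent blocks are within distance $W$. A \emph{separator} is a union of
$b=\lceil6\Lambda\rceil$ consecutive blocks; its length is at least $\rho$. A
\emph{segment} is a union of consecutive blocks whose complement contains a
separator. We identify a segment with an interval of integers, on which
$s_{ij}=0$ for $|i-j|>\rho$.

\section{Averaged determinants and the second-moment input}\label{sec:input}

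\begin{lemma}[Cost of an exceptional event]\label{lem:cap}
For $\Omega\subset\T_N$, both $\log|\det A_\Omega|$ and $\cL_1(A_\Omega)$ have
$L^2(\bP)$-norm at most $C|\Omega|$. If $V\subset\Omega$,
$Y\le\cL_1(A_V)$ is integrable, $t\ge0$, and
$\bP\{\log|\det A_\Omega|<Y-t\}\le p$, then
\[
 F(\Omega)\ge\bE Y-t-C|\Omega|\sqrt p .
\]
\end{lemma}

\begin{proof}
Let $n=|\Omega|$. Concavity and $\log(1+x)\le\sqrt x$ give
$0\le\cL_1(A_\Omega)\le\frac12\sqrt n\,\|A_\Omega\|_\HS$, and
$\bE\|A_\Omega\|_\HS^2\le Cn$. If $\lambda_j$ are the eigenvalues of $X_\Omega$, then
\[
 \cL_1(A_\Omega)\ge\log|\det A_\Omega|\ge-\sum_j\log_+\frac1{|z-\lambda_j|}.
\]
Each summand has $L^2(\nu)$-norm at most $C$, whatever $\lambda_j$ is. The last
assertion follows by Cauchy--Schwarz on the exceptional event.
\end{proof}

For fixed $z$, distinct monomials in the expansion of $\det A_V$ are orthogonal.
Hence
\begin{equation}\label{eq:second}
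 \E|\det A_V|^2=\per(S_V+|z|^2I)=:e^{2p_V(z)}.
\end{equation}

\begin{lemma}\label{lem:regular}
\textup{(a)} For fixed $\eta>0$, uniformly in $V\subset\T_N$ and $|z|\le R_0$,
we have $\E\cL_\eta(A_V)\ge p_V(z)-o(1)|V|$.

\textup{(b)} For almost every $z$, $\limsup_N N^{-1}p_{\T_N}(z)\le U_\cir(z)$.
\end{lemma}

\begin{proof}
Let $n=|V|$, and let $G$ have standard complex Gaussian atoms and profile $S$. By
Mirsky's inequality, $\cL_\eta$ is $\sqrt n/\eta$-Lipschitz for the
Hilbert--Schmidt norm. The Gaussian concentration inequality
$\log\E e^f\le\E f+\frac12\|f\|_{\rm Lip}^2$ and \eqref{eq:second} give
\begin{equation}\label{eq:herbst}
 p_V(z)\le\tfrac12\log\E e^{2\cL_\eta(G_V-zI)}
 \le\E\cL_\eta(G_V-zI)+\frac{Cn}{\eta^2W}.
\end{equation}

It remains to compare $X$ with $G$. Replacing $\xi$ by a bounded centered
variance-one atom at $L^2$-distance $\varepsilon$ changes $\E\cL_\eta(A_V)/n$ by at
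most $\varepsilon/\eta$. So we may assume that all moments are finite and use the
usual moment method. Expand the expected normalized trace of a word in $X_V,X_V^*$
over closed walks, in which every entry must occur at least twice. Sum along a
spanning tree, using that row and column sums of $S_V$ are at most one. Walks with
an additional edge or a higher multiplicity then contribute $O(W^{-1/2})$. The
remaining walks traverse a tree, and each entry occurs once together with its
conjugate. Their contribution depends only on $S_V$ and grows at most
exponentially in the length of the word. Thus the expected singular value laws of
$X_V-zI$ and $G_V-zI$ have the same subsequential limits. Their second moments are
bounded, so $\E\cL_\eta(A_V)=\E\cL_\eta(G_V-zI)+o(1)n$. Uniformity follows by passing
to subsequences, and (a) is proved.

When $V=\T_N$, double stochasticity gives every tree weight $1+O(1/W)$. The
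limiting singular value law is therefore the law $\nu_z$ of the shifted Ginibre
ensemble. It satisfies $\int\log s\,d\nu_z(s)=U_\cir(z)$ for almost every $z$
\cite[Section~4]{BC12}. Letting $N\to\infty$ and then $\eta\downarrow0$ in
\eqref{eq:herbst} proves (b).
\end{proof}

\section{Random squares with an arbitrary shift}\label{sec:square}

We use \cite[Theorem~1.1]{LTV21}: if $Z$ is a real $n\times n$ matrix with
independent entries, $\E\|Z\|_\HS^2\le K_0n^2$, and
$\sup_x\Pp\{|Z_{ij}-x|<1\}\le b_0<1$ for all $i,j$, then
\begin{equation}\label{eq:LTV}
 \Pp\{s_{\min}(Z)\le\varepsilon/\sqrt n\}\le C\varepsilon+2e^{-cn}
 \qquad(\varepsilon\ge0),
\end{equation}
with constants depending only on $K_0,b_0$.

\begin{lemma}[Shifted squares]\label{lem:square}
Let $Y=(\sigma_{ij}\xi_{ij})_{i,j\le n}$ with $\Lambda^{-1}\le\sigma_{ij}\le\Lambda$.
For every $M\in\C^{n\times n}$,
\[
 \Pp\{|\det(M+Y)|\le(cn)^{n/2}\}\le Ce^{-c\sqrt n}.
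\]
\end{lemma}

\begin{proof}
\textbf{Step 1: removing the shift.}
Let $\xi'$ be an independent copy of $\xi$. Choose $a>0$ with
$\lambda:=\Pp\{|\xi-\xi'|\ge a\}>0$, and let $\zeta$ have the law of $\xi-\xi'$
conditioned on this event. Since $x\le e^{-(1-x^2)/2}$, for $u\in\C$ we have
\[
 |\E e^{\mathrm i\re(u\xi)}|
 \le\exp\bigl\{-\tfrac\lambda2\,\E\bigl(1-\cos\re(u\zeta)\bigr)\bigr\}.
\]
Let $\chi$ be the difference of two independent Poisson variables of mean
$\lambda/4$, so that $\E e^{\mathrm is\chi}=e^{-\lambda(1-\cos s)/2}$. For $t>0$ put
$\mathcal K(x)=e^{-|x|^2/t^2}$. Then
$\mathcal K(x)=\E_\theta e^{\mathrm i\re(\theta x)}$ for a suitable complex Gaussian
$\theta$. For any $x,v_1,\dots,v_n\in\C$ and independent copies $\xi_j,\chi_j$,
Jensen's inequality gives
\begin{align*}
 \E\mathcal K\Bigl(x+\sum_jv_j\xi_j\Bigr)
 &\le\E_\theta\E_\zeta\exp\Bigl\{-\frac\lambda2\sum_j
      \bigl(1-\cos\re(\theta v_j\zeta)\bigr)\Bigr\}\\
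 &=\E\mathcal K\Bigl(\zeta\sum_jv_j\chi_j\Bigr)
 \le\E\mathcal K\Bigl(a\sum_jv_j\chi_j\Bigr).
\end{align*}
Expand the determinant along a row and apply this inequality, one row after
another. Each row of $M+Y$ is replaced by the corresponding row of $aZ$, where
$Z=(\sigma_{ij}\chi_{ij})$. Hence
\begin{equation}\label{eq:dominate}
 \Pp\{|\det(M+Y)|\le t\}\le e\,\E\mathcal K(a^n\det Z)
 \le e\,\Pp\{a^n|\det Z|\le nt\}+e^{1-n^2}.
\end{equation}

\textbf{Step 2: the unshifted determinant.}
Write $|\det Z|=\prod_{\ell=1}^nd_\ell$, where $d_\ell$ is the distance from row
$n-\ell+1$ to the span of the preceding rows. By \eqref{eq:LTV} applied to
$2\Lambda Z$, all $d_\ell$ are at least $s_{\min}(Z)\ge e^{-\sqrt n}$ outside an event of
probability $Ce^{-c\sqrt n}$.

For $\ell>\sqrt n$ we use the distance argument of \cite{TV06}. Condition on the
preceding rows, and let $\Pi$ project onto their orthogonal complement, so that
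$\sum_j\Pi_{jj}\ge\ell$. Let $T$ be the set of columns in which the new row has
$|\chi_{ij}|=1$. By Chernoff's bound, $\sum_{j\in T}\Pi_{jj}\ge c\ell$ outside an
event of probability $e^{-c\ell}$. Given $T$ and the entries outside $T$, the
distance is a convex $\Lambda$-Lipschitz function of independent signs, with mean
square at least $\Lambda^{-2}\sum_{j\in T}\Pi_{jj}$. Talagrand's convex concentration
inequality gives $d_\ell\ge c\sqrt\ell$ outside an event of probability $Ce^{-c\ell}$.

Multiplying these bounds gives $|\det Z|\ge(cn)^{n/2}$ with probability at least
$1-Ce^{-c\sqrt n}$. Now apply \eqref{eq:dominate} with $t=(c'n)^{n/2}$ and $c'$ small.
\end{proof}

Call $I\times J$ a \emph{core square} of side $n$ if $|I|=|J|=n$ and
$|i-j|_N\le W$ on $I\times J$.

\begin{corollary}[Inserting a square]\label{cor:insert}
Let $I\times J$ be a core square of side $n$. Let $I_0,J_0$ have equal size and be
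disjoint from $I,J$, respectively. Given $z$ and all entries outside $I\times J$,
with probability at least $1-Ce^{-c\sqrt n}$,
\[
 |\det A_{I_0\cup I,J_0\cup J}|\ge(cn/W)^{n/2}\,|\det A_{I_0,J_0}|.
\]
\end{corollary}

\begin{proof}
We may assume that $A_{I_0,J_0}$ is invertible. Its Schur complement is $X_{I,J}$
plus a matrix fixed by the conditioning. Multiply it by $\sqrt W$ and apply
Lemma~\ref{lem:square}.
\end{proof}

Inserting the $b$ diagonal squares of a separator and applying
Lemma~\ref{lem:cap} gives the first gluing estimate.

\begin{corollary}[Gluing at any scale]\label{cor:glue}
If $\Omega\subset\T_N$ contains a separator $\Gamma$, then
\[
 F(\Omega)\ge F(\Omega\setminus\Gamma)-CW-Ce^{-c\sqrt W}|\Omega| .
\]
\end{corollary}

\section{Mesoscopic calibration}\label{sec:calibration}

\begin{proposition}\label{prop:base}
Assume $\dr_N\to0$, and fix a large integer $K$. Let $\Omega$ be either a segment
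with between $K$ and $3K$ blocks, or the whole ring if that has at most $3K$
blocks. Then, uniformly in $\Omega$,
\[
 F(\Omega)\ge|\Omega|\bigl(\bar u-CK^{-1/2}-o(1)\bigr),
\]
where $C$ does not depend on $K$.
\end{proposition}

Let $B_1,\dots,B_m$ be the blocks of $\Omega$, in order. Put $\delta=K^{-2}$ and
$r=\lfloor\delta w\rfloor$. Reserve a set $R_a\subset B_a$ of $r$ sites in each block,
and write
\[
 R=\bigcup_aR_a,\qquad V=\Omega\setminus R,\qquad V_a=B_a\setminus R_a .
\]
We first bound the second moment on $V$. The reserved sites are then used to
remove the small singular values of $A_V$.

\subsection{The permanent of a short piece}
The next lemma is the only place where the drift condition is used. We need
Gurvits' inequality \cite{Gur11,GS14}: if $M$ is nonnegative and $P$ is doubly
stochastic, then
\begin{equation}\label{eq:gurvits}
 \log\per M\ge\sum_{i,j}\Bigl(P_{ij}\log\frac{M_{ij}}{P_{ij}}
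 +(1-P_{ij})\log(1-P_{ij})\Bigr).
\end{equation}

\begin{lemma}\label{lem:per}
With $\gamma=K^{-1/2}+|\dr_N|+W^{-1}$, we have
$\int p_V\,d\nu\ge|\Omega|(\bar u-C\gamma)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a circulation below $S$.}
We construct a matrix $0\le Q\le S_V$ with zero diagonal, whose $i$th row and
$i$th column have the same sum $q_i$, such that
\begin{equation}\label{eq:mass}
 \sum_{i\in V}(1-q_i)\le C\gamma|\Omega| .
\end{equation}
For a segment put $\theta_i=\min\{1,\dist(i,\Omega^c)/(\sqrt KW)\}$, and for the ring
put $\theta_i=1$. Let $Q^0_{ij}=s_{ij}\min(\theta_i,\theta_j)$ on $V\times V$. If
$s_{ij}>0$, then $|\theta_i-\theta_j|\le C\gamma$. Each row or column of $S$ has mass
$O(\delta)$ on $R$. So the $i$th row and column sums of $Q^0$ are both
$\theta_i+O(\gamma)$, and their difference $g_i$ is $O(\gamma)$. Also
$\sum_{i\in V}(1-\theta_i)\le C\gamma|\Omega|$.

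Put $G_a=\sum_{i\in V_1\cup\dots\cup V_a}g_i$, so that $G_m=0$. We claim that
$|G_a|\le C\gamma W$. For the ring this holds because $g_i=O(\delta)$ and
$|\Omega|\le CKW$. For a segment, let $\Phi(x)$ be the $S$-mass crossing the bond
$(x,x+1)$ to the right minus the mass crossing it to the left. Double
stochasticity gives $\Phi(x)=\Phi(x-1)$, and summing over $x$ gives
$\Phi(x)=W\dr_N$. Now $G_a$ is the corresponding net flow of $Q^0$ at the last site
$x$ of $B_a$. The total crossing mass of $S$ is $O(W)$, and the part with an
endpoint in $R$ is $O(\delta W)$. Thus $G_a=\theta_x\Phi(x)+O(\gamma W)$, as claimed.

For $a<m$, add the constant $(G_a)_+/(|V_a||V_{a+1}|)$ on $V_{a+1}\times V_a$, and the
constant $(G_a)_-/(|V_a||V_{a+1}|)$ on $V_a\times V_{a+1}$. The new differences $g_i'$
are $O(\gamma)$ and sum to zero on each $V_a$. Next add
$((g_i')_-+(g_j')_+)/|V_a|$ at each $(i,j)\in V_a\times V_a$. All row sums now equal
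the corresponding column sums. The added entries lie in the core and are
$O(\gamma/W)$, hence at most $C\gamma s_{ij}$. Divide by $1+C\gamma$ and delete the
diagonal to obtain $Q$.

\textbf{Step 2: the permanent.}
Let $\alpha=|z|^2\in(0,1)$. Apply \eqref{eq:gurvits} to $M=S_V+\alpha I$, with
$P_{ij}=(1-\alpha)Q_{ij}$ off the diagonal and $P_{ii}=1-x_i$, where
$x_i=(1-\alpha)q_i$. Use $Q\le S_V$, $M_{ii}\ge\alpha$, and, off the diagonal,
$(1-p)\log(1-p)\ge-p$. Row $i$ then contributes at least $h(x_i)$, where
\[
 h(x)=x\log\frac x{1-\alpha}-x+(1-x)\log\frac\alpha{1-x}.
\]
Here $h(1-\alpha)=2U_\cir(z)$, and $h'\le1+\log(1/\alpha)$ on $(0,1-\alpha]$. By
\eqref{eq:mass},
\[
 p_V(z)\ge|V|\,U_\cir(z)-C\gamma|\Omega|\bigl(1+\log_+(1/|z|)\bigr).
\]
For $|z|\ge1$ the identity permutation gives the same bound. Integrate in $z$ and
use $|R|\le\delta|\Omega|$.
\end{proof}

\subsection{Removing the small singular values}

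\begin{proof}[Proof of Proposition~\ref{prop:base}]
Fix $\eta\in(0,1/4)$. Let $n=|V|$, and let $k$ be the number of singular values
$s_j$ of $A_V$ that are at most $\eta$. Treating the two ranges separately gives
\begin{equation}\label{eq:top}
 \sum_{s_j>\eta}\log s_j\ge\cL_{\eta^2}(A_V)-n\eta^2+k\log\frac1{2\eta}.
\end{equation}
The left side is at most $\cL_1(A_V)$, and $\cL_{\eta^2}(A_V)\ge\log|\det A_V|$. So
Lemma~\ref{lem:cap} yields $\bE k\le Cn/\log(1/2\eta)$. With $t=\lfloor r/10\rfloor$,
\begin{equation}\label{eq:few}
 \bP\{k>t/2\}\le CK^3/\log(1/2\eta).
\end{equation}
Condition on $z$ and $X_V$, and suppose $k\le t/2$. By Cauchy--Binet we can choose
$I,J\subset V$ of size $k$ with
\begin{equation}\label{eq:minor}
 |\det A_{V\setminus I,V\setminus J}|\ge\binom nk^{-1}\prod_{s_j>\eta}s_j .
\end{equation}

We partition the missing rows $I\cup R$ and columns $J\cup R$ into core squares
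that avoid $V\times V$. Put $I_a=I\cap B_a$, $J_a=J\cap B_a$ and
$f_a=\sum_{a'\le a}(|I_{a'}|-|J_{a'}|)$. Then $|f_a|\le k$ and $f_0=f_m=0$. For each
$a<m$ choose a square of side $t+f_a$ in $R_a\times R_{a+1}$ and a square of side $t$
in $R_{a+1}\times R_a$, using no row or column twice. Since
$f_a-f_{a-1}=|I_a|-|J_a|$, equally many rows and columns remain in $B_a$, and there
are at least $7t$ of each. Split them into two squares of nearly equal side,
placing $I_a$ among the rows of the first and $J_a$ among the columns of the second.
Every square now has all its rows or all its columns in $R$.

There are at most $12K$ squares. Each has side at least $t/2$, and their sides add
up to at most $2\delta|\Omega|$. Insert them successively by
Corollary~\ref{cor:insert}. With conditional probability $1-o(1)$,
\eqref{eq:top} and \eqref{eq:minor} give
\[
 \log|\det A_\Omega|\ge\cL_{\eta^2}(A_V)
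 -|\Omega|\bigl(\eta^2+C\delta\log(1/\delta)\bigr).
\]
Combining this with \eqref{eq:few} and Lemmas~\ref{lem:cap}, \ref{lem:regular}(a)
and~\ref{lem:per}, we get
\[
 \frac{F(\Omega)}{|\Omega|}\ge\bar u-CK^{-1/2}-\eta^2
 -C\Bigl(\frac{K^3}{\log(1/2\eta)}\Bigr)^{1/2}-o(1).
\]
Let $N\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\section{Gluing at long scales}\label{sec:long}

\begin{proposition}\label{prop:long}
Let $\Omega$ be a segment of length $L\ge\exp(W^4)$, and let $\Gamma\subset\Omega$ be a
separator at distance at least $L/10$ from both ends. Then
\[
 \bP\bigl\{|\det A_\Omega|<e^{-\sqrt L}\,|\det A_{\Omega\setminus\Gamma}|\bigr\}
 \le CL^{-1/3}.
\]
Consequently $F(\Omega)\ge F(\Omega\setminus\Gamma)-CL^{5/6}$.
\end{proposition}

The second assertion follows from the first by Lemma~\ref{lem:cap}.

\subsection{Boundary data}
Let $M$ be a square matrix, and let $\tau=(I,J)$ be a pair of index sets of equal
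size. Form $M^\tau$ by replacing, for every $k$, the row indexed by the $k$th
smallest element of $I$ with the unit row supported at the $k$th smallest element
of $J$. Multilinearity and Jacobi's identity give
\begin{equation}\label{eq:minors}
 \det(M+\Theta)=\sum_{I,J}\det\Theta_{I,J}\,\det M^{(I,J)},\qquad
 \det M^{(I,J)}=\det M\,\det(M^{-1})_{J,I},
\end{equation}
the latter for invertible $M$.

Let $H\subset\Omega$ be an interval containing $\Gamma$ and at least $\rho$ further
sites on each side. Denote its first and last $\rho$ sites by $\partial_-H$ and
$\partial_+H$, and their union by $\partial H$. A \emph{pattern} is a pair $(I,J)$ of
subsets of $\partial H$ with $|I\cap\partial_\pm H|=|J\cap\partial_\pm H|$ for both
signs. The number $D$ of patterns is at most $16^\rho\le L^{1/100}$. For $v\in\C^D$
define the linear forms
\[
 \Delta_H(v)=\sum_\tau v_\tau\det A_H^\tau,\qquad
 \Delta_H^\circ(v)=\sum_\tau v_\tau\det A_{H\setminus\Gamma}^\tau .
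\]

\begin{lemma}[Eliminating a collar]\label{lem:eliminate}
Let $H'\subset H$ be two such intervals, and suppose both components of
$E=H\setminus H'$ have length at least $2\rho$. For a pattern $\tau'=(I',J')$ of $H'$
put
\begin{equation}\label{eq:vprime}
 v'_{\tau'}=\sum_\tau v_\tau\det
 \begin{pmatrix}A_E^\tau&A_{E,J'}\\A_{I',E}&0\end{pmatrix}.
\end{equation}
Then $\Delta_H(v)=\Delta_{H'}(v')$ and $\Delta^\circ_H(v)=\Delta^\circ_{H'}(v')$. The
vector $v'$ does not depend on the entries in $H'\times H'$.
\end{lemma}

\begin{proof}
By linearity we may consider a single $\tau$. The matrix $A_E^\tau$ is block
diagonal with respect to the two components of $E$. Suppose it is invertible, and
put $\Theta=-A_{H',E}(A_E^\tau)^{-1}A_{E,H'}$. Then
$\det A_H^\tau=\det A_E^\tau\det(A_{H'}+\Theta)$. Since $\Theta$ is supported on
$(\partial_-H')^2\cup(\partial_+H')^2$, only patterns occur when we expand by
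\eqref{eq:minors}. The coefficient $\det A_E^\tau\det\Theta_{I',J'}$ is the bordered
determinant in \eqref{eq:vprime}. The computation is unchanged if $\Gamma$ is
deleted. If $A_E^\tau$ is singular, replace it by $A_E^\tau+\varepsilon I$ and let
$\varepsilon\to0$.
\end{proof}

The next lemma says that prescribed behavior at one end of a long interval can be
accommodated using nearest-neighbor entries. It lets us dispense with lower bounds
on the variances outside the core.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $E=\{1,\dots,\ell\}$ with $\ell=4\rho^2$. Let $I,J\subset[1,\rho]$ have equal size,
and let $I'',J''\subset(\ell-\rho,\ell]$. Suppose
$\pi:E\setminus(I\cup I'')\to E\setminus(J\cup J'')$ is a bijection with
$|\pi(i)-i|\le\rho$. Then there is a bijection $\pi':E\setminus I\to E\setminus J$ such
that, for every $i$, either $\pi'(i)=\pi(i)$ or $|\pi'(i)-i|\le1$.
\end{lemma}

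\begin{proof}
We check Hall's condition. Let $T\subset E\setminus I$, and let $\mathcal N$ be its set
of permitted images. Then $\mathcal N\supset T\setminus J$. Consider the $\rho$ disjoint
intervals $E_x=(x-\rho,x+\rho]$, for $x=2\rho,4\rho,\dots,2\rho^2$. If each meets both
$T$ and its complement, each contains a point of $\mathcal N\setminus T$. In this case
$|\mathcal N|\ge|T|-|J|+\rho\ge|T|$.

Otherwise some $E_x$ is disjoint from $T$ or contained in $T$. Since
$\mathcal N\supset T\cap(x,\ell]$, it suffices to show that
$|\mathcal N\cap[1,x]|\ge|T\cap[1,x]|$. If $E_x\cap T=\varnothing$, then $\pi$ maps
$T\cap[1,x]$ into $[1,x]$. Suppose $E_x\subset T$. The interval $[1,x]$ contains equally
many points of the domain and of the range of $\pi$. So as many points leave $[1,x]$
under $\pi$ as enter it, and all these points lie in $E_x\subset T$. Hence exactly
$|T\cap[1,x]|$ points of $T$ are mapped by $\pi$ into $[1,x]$.
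\end{proof}

\subsection{Comparison at a large spectral parameter}
Put $n=\lceil L^{1/100}\rceil$. For $0\le k\le n$, let $H_k$ be the interval obtained by
extending $\Gamma$ by $(n-k)(4\rho^2+\rho^5)+\rho$ sites on each side. Then
$|H_0|\le L^{1/50}$. Let $\Pp'$ be the law of the atoms in $H_0\times H_0$ conditioned
on all having modulus at most $L$. By Chebyshev's inequality, the conditioning event
has probability at least $1-1/L$. Under $\Pp'$ the atoms are independent. Since $\xi$
is not constant, there are $a,\lambda\in(0,1)$, depending only on $\xi$, with
\begin{equation}\label{eq:spread}
 \inf_{x\in\C}\Pp'\{|\xi_{ij}-x|\ge a\}\ge\lambda .
\end{equation}

\begin{lemma}\label{lem:far}
If $A=X-z_0I$ with $|z_0|=L^4$, then for every $v\in\C^D$,
\[
 \Pp'\{|\Delta_{H_0}(v)|<|\Delta^\circ_{H_0}(v)|\}\le1/L .
\]
\end{lemma}

\begin{proof}
We make $n$ successive attempts. Before attempt $k$, where $0\le k<n$, the entries in
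$H_0^2\setminus H_k^2$ have been revealed. Write $H=H_k$ and $H''=H_{k+1}$. By
Lemma~\ref{lem:eliminate}, the two forms in the statement equal $\Delta_H(v)$ and
$\Delta^\circ_H(v)$ for a known vector, which we again call $v$. Let $H'$ be $H$ with
$4\rho^2$ sites removed at each end. Put $E=H\setminus H'$ and $E'=H'\setminus H''$,
and define $v'$ by \eqref{eq:vprime}. Set
\[
 \phi_{(I',J')}=\det(A_{E'}^{-1})_{J',I'},\qquad
 P=\sum_{\tau'}\phi_{\tau'}v'_{\tau'},\qquad\varepsilon=L^{-\rho^4}.
\]
Here $A_{E'}$ is invertible because $\|X_{H_0}\|\le L^2$. The attempt \emph{succeeds} if
\begin{equation}\label{eq:success}
 |P|\ge2D\varepsilon\|v'\|_\infty .
\end{equation}
This event is determined by the entries in $H_0^2\setminus H_{k+1}^2$.

\textbf{Step 1: one success suffices.}
Expand the inverses of $A_{H'}$, $A_{H'\setminus\Gamma}$ and $A_{E'}$ in Neumann series.
A walk of fewer than $\rho^4$ steps from $\partial H'$ stays in $E'$, so the first
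$\rho^4$ terms of the three series agree on $\partial H'\times\partial H'$. These three
blocks therefore have norm at most $2L^{-4}$ and differ in norm by at most
$L^{-2\rho^4}$. Their corresponding minors differ by at most $\varepsilon$. By
\eqref{eq:minors} and \eqref{eq:success},
\[
 |\Delta_{H'}(v')|\ge\tfrac12|P|\,|\det A_{H'}|,\qquad
 |\Delta^\circ_{H'}(v')|\le\tfrac32|P|\,|\det A_{H'\setminus\Gamma}| .
\]
Also
$|\det A_{H'\setminus\Gamma}|=|\det A_{H'}|\,|\det(A_{H'}^{-1})_{\Gamma,\Gamma}|
\le\frac13|\det A_{H'}|$. Thus $|\Delta_{H'}(v')|\ge|\Delta^\circ_{H'}(v')|$, whatever
the remaining entries are.

\textbf{Step 2: a large coefficient.}
Condition also on the entries in $E'\times E'$. This fixes $\phi$, and
$\phi_{(\varnothing,\varnothing)}=1$. For $(i,j)\in H^2\setminus(H')^2$ with $s_{ij}>0$,
write $A_{ij}=\sqrt{s_{ij}}\,y_{ij}$. There are at most $48\rho^3$ variables $y_{ij}$.
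They are independent, satisfy \eqref{eq:spread}, and have modulus at most $L^5$. The
polynomial $P$ is affine in each of them.

For a pattern $\tau=(I,J)$ of $H$, call a bijection
$\pi:E\setminus(I\cup I'')\to E\setminus(J\cup J'')$ \emph{admissible} if
$|\pi(i)-i|\le\rho$ for all $i$, and $I'',J''$ consist of sites of $E$ within distance
$\rho$ of $H'$. Put
\[
 \omega(\pi)=\prod_{i:\,|\pi(i)-i|>1}\sqrt{s_{i\pi(i)}},\qquad
 \mathfrak m=\max_{\tau,\ \pi\text{ admissible for }\tau}|v_\tau|\,\omega(\pi).
\]
Each determinant in \eqref{eq:vprime} has order at most $10\rho^2$. Each nonzero term
in its Leibniz expansion is a product of unit entries, border entries, and entries
along an admissible bijection. Therefore
\begin{equation}\label{eq:vupper}
 \|v'\|_\infty\le D\,(10\rho^2)!\,(2L^4)^{10\rho^2}\mathfrak m\le L^{60\rho^2}\mathfrak m .
\end{equation}
If $\mathfrak m=0$, the attempt succeeds. Otherwise take $\tau=(I,J)$ and $\pi$ attaining
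$\mathfrak m$. Apply Lemma~\ref{lem:reroute} to each component of $E$, reflecting the
right one. We obtain a bijection $\pi':E\setminus I\to E\setminus J$ with
$\omega(\pi')\ge\omega(\pi)$, because all $s_{ij}\le1$.

Consider the monomial $\prod_iy_{i\pi'(i)}$. It contains no border variable, so it does
not occur in $v'_{\tau'}$ for a nonempty pattern $\tau'$. It also determines $I$ and $J$.
Its coefficient in $P$ is therefore $\pm v_\tau\prod_i\sqrt{s_{i\pi'(i)}}$. Since
$s_{ij}\ge(\Lambda W)^{-1}\ge L^{-2}$ for $|i-j|\le1$, this coefficient has modulus at
least $L^{-8\rho^2}\mathfrak m$.

\textbf{Step 3: probability of success.}
If $y$ is one of the variables and $c_0,c_1\in\C$, then \eqref{eq:spread} gives
$|c_0+c_1y|\ge a|c_1|$ with probability at least $\lambda$. Since $|y|\le L^5$, this
inequality implies $|c_0+c_1y|\ge L^{-6}\max(|c_0|,|c_1|)$. So revealing one variable
reduces the largest coefficient of the polynomial in the remaining variables by at
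most a factor $L^6$, with probability at least $\lambda$. Revealing all of them gives
\[
 |P|\ge L^{-300\rho^3}\mathfrak m
\]
with probability at least $\lambda^{48\rho^3}$. By \eqref{eq:vupper}, this implies
\eqref{eq:success} for large $W$. Moreover $\lambda^{48\rho^3}\ge L^{-1/200}$, because
$\log L\ge W^4$. Hence all $n$ attempts fail with probability at most
$(1-L^{-1/200})^n\le1/L$.
\end{proof}

\subsection{Changing the spectral parameter}
The true boundary vector depends on $z$ through all of $\Omega$, and we have no useful
control of this dependence. The next lemma needs none. We use the
Vapnik--Chervonenkis bound \cite[Theorem~8.3.23]{Ver18}: for a class of events of VC
dimension $d_0$ and $k$ iid samples, the expected largest deviation of an empirical
frequency from its probability is at most $C\sqrt{d_0/k}$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(\varphi_\zeta,\psi_\zeta)$ be a random pair of linear forms on $\C^D$, whose
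coefficients are polynomials in $\zeta$ of degree at most $d\ge1$. Let $Z\ge2R_0$, and
suppose
\[
 \Pp\{|\varphi_{z_0}(v)|<|\psi_{z_0}(v)|\}\le\varepsilon
 \qquad\text{for all }|z_0|=Z,\ v\in\C^D .
\]
Let $z\sim\nu$ be independent of the pair. Then for every Borel map $v:\C\to\C^D$ and
every integer $k\ge\max(D,2)$,
\[
 \Pp\{|\varphi_z(v(z))|<e^{-t}|\psi_z(v(z))|\}\le2\varepsilon+\frac{CD}{\sqrt k},
 \qquad t=CD^2d\log(kZ).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: minors at the two parameters.}
Let $z_0$ be uniform on $\{|z_0|=Z\}$ and independent of everything else. For all $x\in\C$,
\[
 \E\exp\Bigl\{\frac12\Bigl|\log\Bigl|\frac{z-x}{z_0-x}\Bigr|\Bigr|\Bigr\}\le C\sqrt Z .
\]
Indeed, the ratio and its inverse are bounded if $|x|\ge2Z$. Otherwise both distances
are at most $3Z$ and have bounded moments of order $-1/2$. Factoring a nonzero
polynomial $p$ of degree at most $Dd$ and using convexity of the exponential, we get
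\begin{equation}\label{eq:cartan}
 \Pp\bigl\{\bigl|\log|p(z)/p(z_0)|\bigr|>h\bigr\}\le C\sqrt Z\,e^{-h/(2Dd)}.
\end{equation}

Take $k$ independent copies $(\varphi^j,\psi^j)$ of the pair. List their $2k$ forms
together with the $D$ coordinate forms. Denote the forms in this list by $\ell_i$ when
evaluated at $z$, and by $\ell_i^0$ when evaluated at $z_0$. For a $D$-element set $B$ of
indices, let $m_B,m_B^0$ be the corresponding determinants. They are values of one
polynomial of degree at most $Dd$. Put $h=2Dd\log(Z(3k)^{D+1})$. By \eqref{eq:cartan}
and a union bound, outside an event of probability $C/k$,
\begin{equation}\label{eq:compare}
 e^{-h}|m_B|\le|m_B^0|\le e^h|m_B|\qquad\text{for every }B .
\end{equation}

\textbf{Step 2: moving the vector.}
Assume \eqref{eq:compare}, and put $t=4h+\log(100D)$. Call $j$ \emph{bad} if
$|\varphi^j_z(v)|<e^{-t}|\psi^j_z(v)|$, where $v=v(z)$. We claim that there is
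$v_0\in\C^D$ with $|\varphi^j_{z_0}(v_0)|<|\psi^j_{z_0}(v_0)|$ for at least half of the
bad indices.

Bad indices remain bad under a small perturbation of $v$. We may therefore assume that
$a_i:=|\ell_i(v)|>0$ whenever $\ell_i\ne0$. Among the sets $B$ with $m_B\ne0$, choose one
that maximizes $|m_B|/\prod_{b\in B}a_b$. Write
\[
 \ell_i=\sum_{b\in B}c_{ib}\ell_b,\qquad\ell_i^0=\sum_{b\in B}c^0_{ib}\ell^0_b .
\]
By Cramer's rule, the coefficients are ratios of minors up to sign. Maximality gives
$|c_{ib}|a_b\le a_i$, while $a_i\le\sum_b|c_{ib}|a_b$ by the triangle inequality. By
\eqref{eq:compare}, $|c^0_{ib}|$ and $|c_{ib}|$ agree within a factor $e^{2h}$.

Define a random vector $v_0$ by $\ell_b^0(v_0)=a_bg_b$ for $b\in B$, where the $g_b$ are
independent standard complex Gaussians. Each $\ell_i^0(v_0)$ is a circular Gaussian,
with standard deviation between
\[
 e^{-2h}D^{-1/2}a_i\qquad\text{and}\qquad e^{2h}D^{1/2}a_i .
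\]
If $j$ is bad, then $\psi^j_{z_0}(v_0)$ has standard deviation $\sigma>0$, and
$\varphi^j_{z_0}(v_0)$ has standard deviation less than $\sigma/100$. Thus
$|\varphi^j_{z_0}(v_0)|<\sigma/10<|\psi^j_{z_0}(v_0)|$ with probability at least $0.98$.
Averaging over $v_0$ proves the claim.

\textbf{Step 3: counting.}
The probability in the statement is the expected fraction of bad indices. By Step~2 it is
at most
\[
 \frac Ck+2\,\E\sup_{v_0}\frac1k
 \#\{j:|\varphi^j_{z_0}(v_0)|<|\psi^j_{z_0}(v_0)|\}.
\]
Condition on $z_0$, and regard the forms as row vectors. The inequality in braces says
that the Hermitian matrix $\psi^*\psi-\varphi^*\varphi$ lies in an open half-space through
the origin, determined by $v_0$. These half-spaces form a class of VC dimension at most
$D^2$. The expected supremum is therefore at most $\varepsilon+CD/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
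Condition on all entries outside $H_0\times H_0$. Apply Lemma~\ref{lem:eliminate} to
$H_0\subset\Omega$, starting from the unit vector of the empty pattern. This gives a
polynomial map $v(z)$ with
\[
 \det A_\Omega=\Delta_{H_0}(v(z)),\qquad
 \det A_{\Omega\setminus\Gamma}=\Delta^\circ_{H_0}(v(z)).
\]
At a cost of $1/L$ in probability we may use the law $\Pp'$ inside $H_0\times H_0$. By
Lemma~\ref{lem:far}, the pair $(\Delta_{H_0},\Delta^\circ_{H_0})$ satisfies the hypothesis
of Lemma~\ref{lem:transfer} with $d=|H_0|$, $Z=L^4$ and $\varepsilon=1/L$. Take $k=L$.
Then $t\le CL^{1/25}\log L\le\sqrt L$, and the failure probability is at most $CL^{-1/3}$.
\end{proof}

\section{Global lifting and completion of the proof}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:lower}
 \liminf_{N\to\infty}F(\T_N)/N\ge\bar u .
\end{equation}
Fix a large $K\ge b$. If the ring has at most $3K$ blocks, apply
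Proposition~\ref{prop:base} directly. Otherwise remove one separator. By
Corollary~\ref{cor:glue} this costs at most $N(C/K+o(1))$, and it leaves a segment with
at least $K$ blocks.

Whenever a segment $\Omega$ has $m>3K$ blocks, remove a central separator. This leaves two
segments $\Omega_1,\Omega_2$, each with between $K$ and $m/2$ blocks, and no entry joins
them. Corollary~\ref{cor:glue} and Proposition~\ref{prop:long} give
\[
 F(\Omega)\ge F(\Omega_1)+F(\Omega_2)-|\Omega|\,\epsilon(m),\qquad
 \epsilon(m)=\begin{cases}
 C/m+Ce^{-c\sqrt W},&m\le\exp(W^4),\\
 Cm^{-1/6},&m>\exp(W^4).
 \end{cases}
\]
Continue until every segment has at most $3K$ blocks. Along the chain of segments
containing a given site, $m$ at least halves at each step. The total loss per site is
therefore at most
\[
 C/K+CW^4e^{-c\sqrt W}+Ce^{-W^4/6}=C/K+o(1).
\]
Each splitting removes a fraction at most $C/m$ of a segment, so the final segments cover
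all but $CN/K$ sites. Applying Proposition~\ref{prop:base} to them gives
$F(\T_N)/N\ge\bar u-CK^{-1/2}-o(1)$. Letting $K\to\infty$ proves \eqref{eq:lower}.

For the upper bound put $p_N=p_{\T_N}/N$. By \eqref{eq:second}, for each $z\neq0$,
\[
 \E(u_N-p_N)_+\le\frac1{2N}\,\E e^{2N(u_N-p_N)}=\frac1{2N}.
\]
A permanent is at most the product of its row sums, so $p_N\le\frac12\log(1+|z|^2)$.
Lemma~\ref{lem:regular}(b) and dominated convergence now give
$\bE(u_N-U_\cir)_+\to0$. Together with \eqref{eq:lower}, this proves \eqref{eq:L1}.

Finally, for $f\in C_c^\infty(\C)$,
\[
 \int f\,d\mu_{X_N}-\int f\,d\mu_\cir=\frac1{2\pi}\int(\Delta f)\,(u_N-U_\cir)\,d^2z ,
\]
which tends to zero in $L^1$. Since $\mu_\cir$ is a probability measure, weak convergence
in probability follows.
\end{proof}

\section{Bands with nonzero drift}\label{sec:drift}

A run of zero entries cuts the ring open. The drift can then be reduced by a diagonal
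similarity, as in the Hatano--Nelson model \cite{HN96}. We use Br\`egman's inequality
\cite{Bre73}: a $0$--$1$ matrix with row sums $k_i\ge1$ has permanent at most
$\prod_i(k_i!)^{1/k_i}$.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Sufficiency is Theorem~\ref{thm:main}. For necessity, pass to a subsequence on which
$|\dr_N|\ge\dr_*>0$. Put $t=-\dr_N/(2\Lambda^2)$ and
\[
 \widetilde X_{ij}=e^{t\,d(i,j)/(2W)}X_{ij}.
\]
Let $\widetilde S$ be the variance profile of $\widetilde X$, with row sums $r_i$. Its
entries are at most $\varepsilon:=e\Lambda/W$, and $r_i\le e$. Since $e^x\le1+x+x^2$ for
$|x|\le1$,
\[
 \frac1N\sum_ir_i\le1+t\dr_N+t^2\Lambda^2\le\kappa:=1-\frac{\dr_*^2}{4\Lambda^2}<1 .
\]

At most $2\rho^2$ entries of positive variance cross a given bond of the ring. There are
$\lfloor N/\rho\rfloor$ bonds for which these sets of entries are disjoint. Because
$\Pp\{\xi=0\}>0$ and $W^2=o(\log N)$, with probability tending to one some bond is crossed
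by no nonzero entry. On this event, numbering the sites from that bond shows that
$\widetilde X$ and $X$ are conjugate by a diagonal matrix.

Row $i$ of any principal submatrix $\widetilde S_I$ is $\varepsilon$ times a convex
combination of $0$--$1$ rows with at most $k_i=\lceil r_i/\varepsilon\rceil$ ones.
Multilinearity, Br\`egman's inequality and Stirling's formula give
$\per\widetilde S_I\le\prod_{i\in I}(r_i/e+o(1))$, with $o(1)$ uniform in $i$ and $I$. Hence
\[
 \E|\det(\widetilde X-zI)|^2=\sum_I|z|^{2(N-|I|)}\per\widetilde S_I
 \le\bigl(|z|^2+\kappa/e+o(1)\bigr)^N
\]
by the arithmetic--geometric mean inequality.

Choose $r>0$ with $r^2+\kappa/e<1/e$, and average over the circle $|z|=r$. Jensen's
formula, Jensen's inequality and Markov's inequality show that, with probability tending
to one,
\[
 \int\log\max(r,|x|)\,d\mu_{X_N}(x)\le\tfrac12\log(r^2+\kappa/e)+o(1)<-\tfrac12 .
\]
The same integral against $\mu_\cir$ equals $(r^2-1)/2>-1/2$. The integrand is continuous
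and bounded below, so the integral is lower semicontinuous under weak convergence. Thus
$\mu_{X_N}$ does not converge to $\mu_\cir$ in probability.
\end{proof}

\end{document}
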